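# A counterexample to Brough's conjecture, and a Muller–Schupp theorem for the deterministic intersection hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brough conjectured in 2011 that the word problem of a finitely generated group is a finite intersection of context-free languages only if the group virtually embeds in a direct product of free groups. We disprove this with a group that is not residually finite and whose word problem is an intersection of three deterministic context-free languages. We then show that, for deterministic languages, a finite normal subgroup is the only possible obstruction. If the word problem is an intersection of $d$ deterministic context-free languages, then modulo a finite normal subgroup the group virtually embeds in a product of $d$ free groups. For $d\le2$ no finite kernel is needed.

## 1. Introduction

Let $\mathrm{DCFL}(d)$ be the class of intersections of $d$ deterministic context-free languages. These classes form a strict hierarchy, by work of Liu and Weiner [LW] and Wotschke [Wo]. Yamakami [Ya] gave pumping lemmas for them. He asked for general ways to exclude a language from the hierarchy, and for characterizations of its levels.

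The main test case for such a characterization comes from group theory. The *word problem* $W(G)$ of a finitely generated group $G$ is the set of words in the generators and their inverses that represent $1$. A group *virtually* has a property if some subgroup of finite index has it. Muller and Schupp [MS], with Dunwoody [Du], proved that $W(G)$ is context-free exactly when $G$ is virtually free. In that case $W(G)$ is deterministic.

**Conjecture (Brough [Br]).** $W(G)$ is a finite intersection of context-free languages if and only if $G$ virtually embeds in a direct product of finitely many free groups.

**Previous results.**

- Brough proved the "if" direction. She proved the converse for metabelian, polycyclic, torsion-free soluble and Baumslag–Solitar groups.
- Ceccherini-Silberstein, Coornaert, Fiorenzi, Schupp and Touikan [CC] proved closure properties supporting the conjecture.
- Rodaro [Ro] proved the conjecture when the intersected languages are accepted by quasi-transitive inverse graphs.
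- D'Angeli, Matucci, Perego and Rodaro [DM] proposed transition groups of context-free graphs as a possible source of counterexamples.

The statement is still recorded as a conjecture in September 2026 [KS]. To our knowledge it was open for deterministic languages too, even for two of them.

**New results.**

**Theorem 1.** *There is a finitely generated group $\Lambda$ with $W(\Lambda)\in\mathrm{DCFL}(3)$ that is not residually finite. Hence Brough's conjecture is false.*

**Theorem 2.** *If $W(G)\in\mathrm{DCFL}(d)$, then $G$ has a finite normal subgroup whose quotient virtually embeds in a direct product of $d$ free groups.*

**Theorem 3.** *Suppose that $G$ is residually finite, or that $G$ is virtually torsion-free, or that $d\le2$. Then $W(G)\in\mathrm{DCFL}(d)$ if and only if $G$ virtually embeds in a direct product of $d$ free groups.*

So three is the least number of deterministic languages for which a counterexample exists.

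The theorems also exclude many word problems from every level of the hierarchy. Theorem 2 excludes all infinite groups with no finite-index subgroup mapping onto $\mathbb Z$, such as infinite simple, torsion and Kazhdan groups. Theorem 3 excludes closed hyperbolic surface groups and $\mathbb Z^2*\mathbb Z$, a group singled out in [Br]. Indeed, these groups are torsion-free and not virtually free, and their finite-index subgroups have no two commuting nontrivial normal subgroups.

We do not know whether Theorem 2 holds for nondeterministic languages.

Section 2 proves Theorem 1 and is independent of the rest. Sections 3 and 4 prove Theorems 2 and 3.

## 2. The counterexample

Thompson's group $V$ consists of the bijections of $\{0,1\}^\omega$ given by finitely many prefix replacements. It is infinite, simple and finitely presented [CFP]. Let $h\in V$ flip the first digit. Choose $a\in V$ of infinite order and put $b=a^{-1}h$. Fix a finite presentation $\langle X\mid R\rangle$ of $V$ with $a,b\in X$.

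Take two disjoint copies $\langle X_1\mid R_1\rangle$ and $\langle X_2\mid R_2\rangle$ of this presentation. Let $F$ be the free group on $X_1\sqcup X_2$, and let $\rho:F\to V$ be the natural map. Put $w=a_1b_2$, so that $\rho(w)=h$ and $\rho(w^2)=1$.

Let $M$ be the left $\mathbb F_2[V]$-module of locally constant functions $\{0,1\}^\omega\to\mathbb F_2$. Let $f\in M$ return the first digit, and let $\mathbf 1$ be the constant function $1$. Then
$$(1+h)f=\mathbf 1 .$$

Define $\Lambda\le F\times F\times(M\rtimes V)$ to be the subgroup generated by
$$\delta(x)=(x,x,\rho(x))\quad(x\in X_1\sqcup X_2),\qquad s_r=(r,1,1)\quad(r\in R_1\sqcup R_2),\qquad s=(w^2,1,f).$$
Extend $\delta$ to a homomorphism on $F$. The group $\Lambda$ contains the central involution
$$c=[s,\delta(w)]=(1,1,\mathbf 1).$$

The image of $\Lambda$ in $F\times F$ is a fibre product over a group without finite quotients, a device of Platonov and Tavgen' [PT].

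**Step 1: the kernel of $\Lambda\to F\times F$ is $\{1,c\}$.** Every element of $\Lambda$ can be written as
$$\Big(\prod_j\delta(u_j)\,t_j^{\pm1}\,\delta(u_j)^{-1}\Big)\delta(u),$$
where each $t_j$ is $s$ or some $s_r$. Suppose this element is in the kernel. Its second coordinate gives $u=1$. Its first coordinate gives
$$\prod_j u_jr_j^{\pm1}u_j^{-1}=1,\tag{2.1}$$
where $r_j$ is the first coordinate of $t_j$. Its third coordinate is $\lambda f$, where
$$\lambda=\sum_{j:\,t_j=s}\rho(u_j)\in\mathbb F_2[V].$$

As in Fox calculus, define $\partial:F\to\mathbb F_2[V]$ by
$$\partial(uv)=\partial u+\rho(u)\partial v,\qquad \partial x=1+\rho(x)\ \ (x\in X_1),\qquad \partial x=0\ \ (x\in X_2).$$
Then $\partial u=1+\rho(u)$ for $u\in\langle X_1\rangle$, so $\partial$ vanishes on $R_1\sqcup R_2$. Also $\partial(w^2)=(1+h)(1+a)$. On $\ker\rho$ the map $\partial$ is additive, and $\partial(uru^{-1})=\rho(u)\partial r$. Applying $\partial$ to (2.1) gives
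$$\lambda(1+h)(1+a)=0 .$$

The support of $\lambda(1+h)$ is therefore finite and invariant under right multiplication by $a$. Since $a$ has infinite order, it is empty. So the support of $\lambda$ is a union of pairs $\{g,gh\}$, and $\lambda=\mu(1+h)$ for some $\mu$. Hence $\lambda f=\mu\mathbf 1\in\{0,\mathbf 1\}$.

**Step 2: $W(\Lambda)\in\mathrm{DCFL}(3)$.** For $i=1,2$, let $L_i$ be the set of words whose $i$th coordinate is trivial. A deterministic pushdown automaton recognizes $L_i$ by free reduction.

The group $M\rtimes V$ acts on $\{0,1\}^\omega\times\mathbb F_2$ by
$$(m,g)(\xi,\epsilon)=(g\xi,\ \epsilon+m(g\xi)).$$
Let $L_3$ be the set of words whose third coordinate fixes $p=(0^\omega,0)$.

As in Lehnert and Schweitzer [LS], a deterministic automaton can track $p$ while applying the inverse of each input letter in turn. It represents $(\alpha0^\omega,\epsilon)$ by keeping $\epsilon$ in its state and the shortest such $\alpha$ on its stack, first digit on top. Each letter inspects and rewrites only a bounded prefix. So $L_3$ is deterministic context-free.

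By Step 1, a word in $L_1\cap L_2$ represents $1$ or $c$. Since $c$ moves $p$, we get $W(\Lambda)=L_1\cap L_2\cap L_3$.

**Step 3: $c$ dies in every finite quotient.** Let $N_1$ be the normal subgroup of elements with trivial second coordinate, and $N_2$ that of elements with trivial first coordinate. The three coordinates of any element of $\Lambda$ have the same image in $V$. So elements of $N_1$ and $N_2$ have third coordinate in the abelian group $M$, and
$$[N_1,N_2]=1 .$$

We have $s,s_r\in N_1$ and $s_r^{-1}\delta(r)\in N_2$. Thus $\Lambda/N_1N_2$ is a quotient of $V*V$, and it has no nontrivial finite quotient.

Let a bar denote images in a finite quotient of $\Lambda$. Then $\bar\Lambda=\bar N_1\bar N_2$, so $\overline{\delta(w)}=y_1y_2$ with $y_i\in\bar N_i$. Since $s^{-1}\delta(w)^2=(1,w^2,f)\in N_2$, we have
$$\bar s\in (y_1y_2)^2\bar N_2=y_1^2\bar N_2 .$$
Hence $\bar s$ commutes with $y_1$. It also commutes with $y_2$, because $\bar s\in\bar N_1$. So $\bar c=[\bar s,y_1y_2]=1$.

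Thus $\Lambda$ is not residually finite. Every group that virtually embeds in a product of free groups is residually finite, so Theorem 1 follows. ∎

Each $L_i$ is the set of words representing elements of a subgroup. The quasi-transitivity hypothesis in [Ro] therefore cannot be dropped.

## 3. From automata to subgroups

From now on $G$ has a finite symmetric generating set $\Sigma$, and $W=W(G)\in\mathrm{DCFL}(d)$. A word also denotes the element it represents, and $\bar u$ is the formal inverse of $u$. Actions are on the right. Thus $K^g=g^{-1}Kg$ is the stabilizer of the vertex $Kg$ in the Schreier graph $K\backslash G$.

The set $\mathrm{Sub}(G)$ of subgroups is compact and metrizable under pointwise convergence. Convergence means that the labelled balls about the base vertices of the Schreier graphs stabilize. Inclusions and finite intersections pass to limits, and limits of subgroups of order at most $n$ have order at most $n$. A *limit of conjugates* is a point in the closure of the set of conjugates.

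**Proposition 4.** *There are a closed, conjugation-invariant set $\mathcal Y\subseteq\mathrm{Sub}(G)$, a finite set $\mathcal P\subseteq\mathrm{Sub}(G)$ and a constant $C$ with the following properties.*

- **(Y1)** *For $K\in\mathcal Y$, every path in $K\backslash G$ passes within $C$ of each vertex of a geodesic joining its endpoints.*
- **(Y2)** *Every member of $\mathcal Y$ contains a member of $\mathcal P$. For each $P\in\mathcal P$, some limit of conjugates of $P$ contains a $K\in\mathcal Y$ that is normalized by an element having no nonzero power in $K$.*
- **(Y3)** *For $K\in\mathcal Y$ and $x\in G$, some limit of $\langle x\rangle$-conjugates of $K$ contains a member of $\mathcal Y$ normalized by a nonzero power of $x$.*
- **(Y4)** *Either $d$ members of $\mathcal Y$ have trivial intersection, or fewer than $d$ have finite intersection.*
- **(Y5)** *Let $P\in\mathcal P$. Let $N\le G$ contain an element of infinite order, have normalizer of finite index, and satisfy $N\cap P=1$. Then some limit of $N$-conjugates of $P$ lies in $\mathcal Y$.*

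The empty intersection is $G$. We construct $\mathcal Y$ and $\mathcal P$ for each of the $d$ automata separately and then take unions.

### 3.1 The construction

We use the standard normal form in which the automaton reads all its input, never empties its stack, and has only $\varepsilon$-moves that pop. It is obtained by merging the other $\varepsilon$-sequences into the next move, sending infinite ones to a sink, and recording acceptance in the state.

A *mode* is a pair consisting of a state and a top symbol in which the automaton reads a letter. A *configuration* is a pair $\kappa=(A,\alpha)$, where $A$ is a mode and $\alpha$ is the rest of the stack, written top first. Its *height* is $|\alpha|$. Write $\kappa u$ for the configuration reached after reading $u$ and performing the ensuing $\varepsilon$-moves. Acceptance depends only on the mode. One letter raises the height by at most a constant $\nu$.

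A word $u$ is *safe* for $A$ if the run on $u$ from $(A,\alpha)$ never goes below height $|\alpha|$. This does not depend on $\alpha$. If the run ends in $(B,\gamma\alpha)$, we write $A\xrightarrow{u}(B,\gamma)$.

The *behaviour* of $\kappa$ is the function $u\mapsto\operatorname{mode}(\kappa u)$. Let $\mathcal T$ be the closure of the set of behaviours under pointwise convergence. It is compact, and words act on it continuously by $(tu)(v)=t(uv)$.

A *minimal set* is a minimal nonempty closed subset of $\mathcal T$ invariant under the monoid $W$. Its points are called *recurrent*. We write $[t]$ for the minimal set containing a recurrent point $t$.

**The group $G$ acts on minimal sets by $[t]u=[tu]$.** To see this, let $\mathcal M$ be minimal and let $\mathcal N$ be a minimal subset of $\overline{\mathcal MuW}$. For $t'\in\mathcal N$ we have $t'\bar u\in\mathcal M$, so $\mathcal M=\overline{t'\bar uW}$. If $u'$ represents the same element as $u$, then $\mathcal Mu'\subseteq\overline{t'\bar uWu'}\subseteq\mathcal N$.

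For each mode $A$, define
$$K_A=\bigcap\{\operatorname{Stab}[t]:t\text{ recurrent},\ t(\varepsilon)=A\},\qquad X_A=K_A\backslash G .$$
Every $t$ with $t(\varepsilon)=A$ is a limit of behaviours of configurations $(A,\alpha)$. This gives two facts.

**(F1)** If $A\xrightarrow{u}(B,\gamma)$, then $uK_Bu^{-1}\le K_A$, and the vertex $K_Au$ depends only on $(B,\gamma)$. Call such vertices *safe*.

**(F2)** Suppose $u$ is unsafe for $A$ but its proper prefixes are safe. Then $K_Au$ depends only on the state in which $\alpha$ is first uncovered. Call these finitely many vertices *exits*. A safe word therefore stays safe when extended along a path that avoids the exits.

Call $A$ *unbounded* if $X_A$ has infinitely many safe vertices. Let $\mathcal Y$ consist of all limits of stabilizers of safe vertices tending to infinity in some $X_A$. This set is closed, and (F2) shows it is conjugation-invariant. Its members have infinite index. By (F1) we also have:

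**(F3)** Suppose $B\xrightarrow{v}(B,\gamma)$ and no nonzero power of $v$ lies in $K_B$. Then the increasing union $\bigcup_{n\ge0}K_B^{v^n}$ lies in $\mathcal Y$. It is normalized by $v$ and contains no nonzero power of $v$.

### 3.2 Proof of (Y1)

A time in a safe run, finite or infinite, is a *floor* if no later height is smaller. The next lemma is the triangulation argument of [MS].

**Lemma 5.** *There is a constant $C_1$ with the following property. Consider the path in $X_A$ traced by a safe word between two consecutive floors. Its endpoints are within $C_1$ of each other. The polygon obtained by joining them has a triangulation whose chords have length at most $C_1$.*

*Proof.* The floor following a floor $s$ is the first time at which the minimum height after $s$ is attained. So the height rises by at most $\nu$ between them. The intervening word thus lies in one of the finitely many context-free languages $\{u:B\xrightarrow{u}(B',\gamma)\}$ with $|\gamma|\le\nu$.

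Fix Chomsky normal form grammars for these languages. A parse tree triangulates the polygon. Replace the factor derived from a nonterminal by a shortest word derived from that nonterminal. By (F1), the endpoint of the path does not change. Since letters permute the vertices of $X_A$, the short word joins the endpoints of the factor. ∎

**Lemma 6.** *There is a constant $C_2$ with the following property. Suppose that $A\xrightarrow{u}(B,\theta)$, that $B\xrightarrow{v}(B,\gamma)$, and that $K_Auv=K_Au$. Then the vertices of this closed path at the floors of the run of $v$ from $B$ form a set of diameter at most $C_2$.*

*Proof.* By Lemma 5 it suffices to bound the number of these vertices.

For a stack word $\beta$, define a partial map $\pi_\beta$ on states: $\pi_\beta(p)=q$ if $\varepsilon$-moves starting in $p$ erase $\beta$ and end in $q$. Let $I$ be the set of periodic points of $\pi_\gamma$.

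A floor splits $\gamma$ as $\gamma_2\gamma_1$, where $\gamma_1$ is the part already pushed. Define the *type* of the floor to be its mode together with the map $\pi_{\gamma_2}|_I$. The number of types is bounded. We show that two floors of the same type give the same vertex.

Extend $u$ and rotate $v$ so that the earlier floor is at time $0$. This replaces $\gamma$ by $\gamma_1\gamma_2$, whose set of periodic states is $\pi_{\gamma_2}(I)$. In the new notation, the word $v'$ between the two floors satisfies $B\xrightarrow{v'}(B,\eta)$. Equality of types says that $\pi_\eta$ fixes every periodic point of $\pi_\gamma$.

*Claim.* For each $r$ and all large $n$, the configurations $(B,\gamma^n\beta)$ and $(B,\gamma^n\eta\beta)$ have the same behaviour on words of length at most $r$, for every $\beta$.

If $\gamma$ is empty, then so is $\eta$. Otherwise the two runs agree until $\gamma^n$ has been erased. If that happens within $r$ letters, one uninterrupted $\varepsilon$-sequence erases more copies of $\gamma$ than there are states. It then reaches a periodic state of $\pi_\gamma$, erases all remaining copies, and finishes in a periodic state. The second run next erases $\eta$ and returns to that same state, so the runs merge. This proves the claim.

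Now let $t$ be recurrent with $t(\varepsilon)=A$. All the points $tuv^n$ lie in $[tu]$. Let $t_\infty\in[tu]$ be an accumulation point. By the claim, $t_\infty$ is also an accumulation point of the points $tuv'v^n$.

By minimality of $[t]$, there is $w\in W$ such that $t_\infty\bar uw$ has initial mode $A$. The same holds for $t'\bar uw$ whenever $t'$ is near $t_\infty$. Since $uvu^{-1}\in K_A$, the element $v$ fixes $[t']$ for every recurrent $t'$ near $t_\infty$.

So $v$ fixes $[tuv'v^n]$ for some $n$, and hence fixes $[tuv']$. The closed set $[tuv']$ then contains all the points $tuv'v^n$, so it contains $t_\infty$. Thus $[tuv']=[tu]$. Since $t$ was arbitrary, $K_Auv'=K_Au$. ∎

To prove (Y1), close the given path with the geodesic. Cut the resulting loop into three arcs: the path, and the two parts of the geodesic on either side of the given interior vertex. Let $v_0$ be the label of the loop.

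A large ball containing the loop occurs in some $X_A$, around a safe vertex far from the exits. There the run on $v_0v_0v_0\cdots$ is safe, and it has infinitely many floors. Two floors have the same mode and are congruent modulo $|v_0|$. The word between them goes round the loop $n\ge1$ times. By Lemmas 5 and 6, this polygon has a triangulation with chords of length at most $C_3=\max(C_1,C_2,1)$.

Colour its vertices by the three arcs. Some triangle has all three colours, since otherwise a map of degree $n$ between circles would extend over a disc. This triangle has a vertex on each part of the geodesic and a vertex on the path. So (Y1) holds with $C=2C_3$.

### 3.3 Long safe words

Call a subgroup $K$ *tame* if for every $n$ there is a configuration $\kappa$ such that, for all words $u,u'$ of length at most $n$:

1. if $\kappa u=\kappa u'$, then $Ku=Ku'$;
2. $uK_Au^{-1}\le K$, where $A$ is the mode of $\kappa u$.

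Conjugates of tame subgroups are tame. Each $\operatorname{Stab}[t]$ is tame: take $\kappa$ with behaviour close enough to $t$.

Each $K=\lim_j K_A^{u_j}\in\mathcal Y$ is also tame. Pass to a subsequence on which the modes of $(A,\alpha)u_ju$ are constant for each $|u|\le n$. Then take $\kappa=(A,\alpha)u_j$ for large $j$, and apply (F1) and (F2).

**Lemma 7.** *For all $D,\mu$ there is $\ell$ with the following property. Let $K$ be tame. Let $w$ be a word of length $\ell$ whose path from the base vertex of $K\backslash G$ visits no vertex more than $\mu$ times. Then there are a prefix $w_0$ of $w$ and a mode $A$ such that $w_0K_Aw_0^{-1}\le K$ and one of the two words going $D$ steps forwards or backwards along $w$ from $w_0$ is safe for $A$.*

*Proof.* A *walk* is a word that starts at position $0$ and moves back and forth along $w$. The walks built below have length bounded in terms of $D$, $\mu$ and the automaton. Choose $\kappa$ for this bound, run all walks from $\kappa$, and suppose the conclusion fails.

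Then any $D$ consecutive steps in one direction take the height below its starting value at some moment. Consequently any $m=D(\nu D+2)$ steps in one direction end lower than they began.

Call a walk *low* if its final height is smaller than all its earlier heights. By oscillating in an adjacent interval of length $m$, on either side, we can extend any walk to a low walk.

A walk *crosses* the level $\lambda$ if its final height is less than $\lambda$ and all earlier heights are at least $\lambda$. At some moment, the stack of such a walk consists exactly of the bottom $\lambda$ cells of $\kappa$. So the walks crossing $\lambda$ end in at most $q$ configurations, where $q$ is the number of states.

*Claim.* For every $j$ there is $m_j$ such that every low walk ending at a position $i\in[m_j,\ell-m_j]$ has $j$ proper extensions that stay within $m_j$ of $i$, cross a common level, and end at distinct positions.

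For $j=1$, oscillate until the height first drops, and take $m_1=m$.

For the inductive step, put $m_{j+1}=2m_j+m+1$. Extend the walk to a low walk ending to the left of $i-m_j$, staying at positions $\le i$. Separately, extend it to a low walk ending to the right of $i+m_j$, staying at positions $\ge i$. Apply the claim for $j$ to both, obtaining levels $\lambda^-$ and $\lambda^+$.

By symmetry assume $\lambda^-\ge\lambda^+$. A right-hand walk crossing $\lambda^+$ has a prefix crossing $\lambda^-$. This prefix properly extends the original walk and ends at a position $\ge i$. The $j$ left-hand walks end at positions $<i$. This proves the claim.

Take $j=\mu q+1$ and $\ell=2(m_j+m)$, and apply the claim near the middle of $w$. Then $\mu+1$ walks end at distinct positions in the same configuration. By tameness they end at the same vertex, a contradiction. ∎

**Proof of (Y2).** Apply Lemma 7 with $\mu=1$ to a geodesic. The graph $X_A$ maps to $K\backslash G$ by $K_Ag\mapsto Kw_0g$. So the safe word we obtain ends at distance at least $D$ from the base of $X_A$. Fix $D$ large enough that this forces $A$ to be unbounded, and put
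$$\mathcal P=\{gK_Ag^{-1}: A\text{ unbounded},\ |g|\le\ell\}.$$
Then every tame subgroup of infinite index contains a member of $\mathcal P$.

Now let $A$ be unbounded. By Lemma 5, a safe word ending far enough away has two floors with the same mode whose vertices are more than $C_2$ apart. So $A\xrightarrow{u}(B,\theta)$ and $B\xrightarrow{v}(B,\gamma)$, with $K_Au$ and $K_Auv$ more than $C_2$ apart.

Lemma 6, applied to $v^n$, shows that no nonzero power of $v$ lies in $K_A^u$. Since $K_B\le K_A^u$, fact (F3) finishes the proof.

**Proof of (Y3).** If a nonzero power of $x$ lies in $K$, take $K$ itself. Otherwise write $x$ as a word, and apply Lemma 7 to a prefix of $xxx\cdots$ with $\mu=|x|$.

For large $D$, the safe word visits many vertices of $X_A$. So some prefix of it ends far from the base, and that prefix has many floors. Two of these floors have the same mode $B$ and are congruent modulo $|x|$.

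This gives a prefix $p$ of $x$ and integers $i$ and $j\ne0$ such that $K_B\le K^{x^ip}$ and $B\xrightarrow{v}(B,\gamma)$, where $v$ represents $p^{-1}x^jp$. Apply (F3) and conjugate by $p^{-1}$.

**Proof of (Y4).** Consider the tuples $(t_1,\dots,t_d)$, with one entry for each automaton, that satisfy
$$u\in W\iff\text{every }t_i(u)\text{ is accepting}.$$
They form a nonempty closed $W$-invariant set. Choose a tuple in a minimal closed $W$-invariant subset. Each $t_i$ is then recurrent, and every point of $[t_i]$ has an accepting initial mode. If $u$ fixes every $[t_i]$, then every $t_i(u)$ is accepting, so $u\in W$. Thus
$$\bigcap_i\operatorname{Stab}[t_i]=1 .$$

Discard the stabilizers of finite index. The remaining ones have finite intersection, and every limit of conjugates of any of them contains a member of $\mathcal P$. Treat the coordinates in turn. Using (Y2), pass to a limit of simultaneous conjugates of the tuple and shrink the current coordinate to a member of $\mathcal Y$. The order of the intersection never increases.

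**Proof of (Y5).** The group $P$ is the stabilizer of a vertex $y$ of some $X_A$ with $A$ unbounded. Let $\Gamma$ be the normalizer of $N$, and let $x\in N$ have infinite order.

Every vertex is within bounded distance of $y\Gamma$, so $y\Gamma$ contains infinitely many safe vertices. Each has an infinite $\langle x\rangle$-orbit, because $P\cap N=1$. For all but finitely many of them, one half-orbit avoids the $|x|$-neighbourhood of the exits.

After possibly inverting $x$, we obtain $g\in\Gamma$ such that the vertices $ygx^n$, $n\ge0$, are safe and tend to infinity. For large $n$ the vertices $ygx^ng^{-1}$ are safe as well. Their stabilizers are $N$-conjugates of $P$. This completes the proof of Proposition 4. ∎

## 4. From subgroups to free groups

We use the following known results.

- **Manning [Ma].** A graph with the property in (Y1) is quasi-isometric to a tree.
- **Kuske and Lohrey [KL].** A finitely generated group whose Cayley graph has finite tree-width is virtually free.
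- **Neumann [Ne].** If finitely many cosets of subgroups cover a group, then one of those subgroups has finite index.
- **Ellis; see [Au].** Let $G$ act on a compact space, and let $E$ be the pointwise closure of $G$ among self-maps of the space. Then $E$ is a semigroup containing an idempotent $e$ such that $eEe$ is a group. Every finite tuple of points fixed by $e$ is uniformly recurrent, both under $G$ and under each subgroup of finite index.

Here $z$ is *uniformly recurrent* under $\Gamma$ if, for every neighbourhood $U$ of $z$, there is a finite set $\Phi\subseteq\Gamma$ such that each $g\in\Gamma$ has some $\phi\in\Phi$ with $zg\phi\in U$.

Write $\operatorname{Comm}(S)$ for the group of elements $g$ such that $S\cap S^g$ has finite index in both $S$ and $S^g$.

**Lemma 8.** *Let $K\in\mathcal Y$, and let $o$ be the base vertex of $X=K\backslash G$.*

*(a) A finitely generated group with a Lipschitz map to $X$ whose fibres have bounded size is virtually free. This applies to every finitely generated $H\le G$ with $H\cap K$ finite.*

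*(b) If $S\le G$ is finitely generated and $oS$ is infinite, then $o\operatorname{Comm}(S)$ is a finite union of $S$-orbits.*

*(c) If, in addition, a finitely generated subgroup $H$ commutes with $S$, then $[H_0,H_0]\le K$ for some finite-index subgroup $H_0\le H$.*

*Proof.* (a) Compose the map with a quasi-isometry from $X$ to a tree. The preimages of the balls of a sufficiently large fixed radius form a tree decomposition of the Cayley graph. Its bags have bounded size, since $X$ has bounded degree.

(b) Let the generators of $S$ have length at most $l$. Take finitely many distinct $S$-orbits in $o\operatorname{Comm}(S)$. They are all within some finite Hausdorff distance $r$ of $oS$.

Choose $y\in oS$ so far from $o$ that a geodesic from $o$ to $y$ has a vertex $p$ more than $r+C$ from both ends. Each orbit gives a path from $o$ to $y$ that follows the orbit, apart from initial and final segments of length at most $r$. By (Y1), each orbit meets the ball of radius $C+l$ about $p$. This bounds the number of orbits.

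(c) By (b), a finite-index subgroup $H_1\le H$ preserves $oS$. An element of $H_1$ that fixes one point of $oS$ fixes all of them. So $H_1/(H_1\cap K)$ is a group acting freely on $oS$, and it is virtually free by (a).

If it is infinite, it contains an element $x$ of infinite order. Applying (b) to a lift of $x$ shows that $oS$ is a finite union of $\langle x\rangle$-orbits. So this quotient is virtually cyclic. ∎

### 4.1 Bases

Let $k\le d$ be the least number of members of $\mathcal Y$ with finite intersection. If $k=0$, then $G$ is finite, so assume $k\ge1$. A *base* is a tuple $z=(K_1,\dots,K_k)\in\mathcal Y^k$ with finite intersection. Put
$$J_i(z)=\bigcap_{j\ne i}K_j .$$
This group is infinite by minimality of $k$. Its finitely generated subgroups are virtually free by Lemma 8(a).

**Lemma 9.** *For every base $z$, each $J_i(z)$ contains an element of infinite order.*

*Proof.* Suppose instead that $J=J_i(z)$ is torsion, and hence locally finite. This persists when we pass to a limit of conjugates of $z$, or shrink its entries within $\mathcal Y$.

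Apply (Y2) to $K_i$, and then (Y3) to each of the other entries. We may then assume that some $x$ normalizes every entry and has no nonzero power in $K_i$.

Put $L=J\langle x\rangle$. If $jx^n\in K_i$ with $j\in J$, then the torsion element $j$ maps to $-n$ in $K_i\langle x\rangle/K_i\cong\mathbb Z$. So $n=0$, and $L\cap K_i$ is finite.

By Lemma 8(a), the finitely generated subgroups of $L$ are virtually free. They contain no nonabelian free group, so they are virtually cyclic. Hence $L\le\operatorname{Comm}\langle x\rangle$. By Lemma 8(b), $\langle x\rangle$ has finite index in $L$. This makes $J$ finite, a contradiction. ∎

Apply Ellis's theorem to the conjugation action on $\mathrm{Sub}(G)$. The maps in $E$ preserve $\mathcal Y$, inclusions and finite intersections.

By (Y2), each $P\in\mathcal P$ has $q_P\in E$ and $K_P\in\mathcal Y$ with $Pq_P\ge K_P$. If $K\in\mathcal Ye$ contains $P$, then $K(eq_Pe)\ge K_Pe$. Inverting in the group $eEe$ gives
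$$K\ge K_Pe\,(eq_Pe)^{-1}\in\mathcal Ye .$$
So the set $\mathcal A$ of inclusion-minimal members of $\mathcal Ye$ is finite, and every member of $\mathcal Ye$ contains one of them. The group $eEe$ permutes $\mathcal A$.

Take a base, apply $e$, and shrink its entries. We obtain a uniformly recurrent base
$$z=(K_1,\dots,K_k)\in\mathcal A^k,$$
which we now fix. If $k=d$, then (Y4) lets us choose it with trivial intersection.

The next lemma produces commuting subgroups. Its last step uses the commutator and coset-covering method familiar from work on confined subgroups [LM].

**Lemma 10.** *Let $S\le K_i$ and $H\le J_i(z)$ be finitely generated, and let $U$ be a neighbourhood of $z$. There are $x\in G$ and $s\in S$ such that $z^x\in U$ and the following holds. Some finite-index subgroup of a conjugate of $H$ lies in $J_i(z^{xs})$ and commutes with a finite-index subgroup of $S$.*

*Proof.* Write $K=K_i$ and $J=J_i(z)$. By uniform recurrence, there are conjugates $H_1,\dots,H_r$ of $H$ such that every conjugate of $J$ contains one of them.

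Colour each $g\in G$ by the permutation of $\mathcal A$ induced by $ege$. A colour class $B$ of $H_j$ lies in one coset of $\langle B^{-1}B\rangle$. By Neumann's lemma, there is a finite monochromatic set $B_j\subseteq H_j$ such that $\langle B_j^{-1}B_j\rangle$ has finite index in $H_j$.

Put $n=|\mathcal A|!$ and $m=rn$. A *pattern* consists of an index $j$ and $n$ positions in $\{1,\dots,m\}$. A *filling* of the pattern is a sequence $(b_1,\dots,b_m)$ with entries from $B_j$ at those positions and $1$ elsewhere. The $n$th power of any permutation of $\mathcal A$ is trivial, so every filling satisfies
$$K\,e\,b_1\,e\,b_2\cdots b_m\,e=K .$$

Replace the occurrences of $e$, from right to left, by sufficiently close elements $g_m,\dots,g_0$ of $G$. This is possible because there are finitely many fillings and elements of $G$ act continuously. With $x=g_0\cdots g_m$, we can arrange that $z^x\in U$, that $S\le K^x$, and that
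$$S\le K^{g_0b_1g_1\cdots b_mg_m}\quad\text{for every filling.}$$

Put $y_l=g_l\cdots g_m$. Then
$$g_0b_1g_1\cdots b_mg_m=x\beta,\qquad\text{where }\beta=\prod_{l=1}^m y_l^{-1}b_ly_l .$$
Hence $\beta S\beta^{-1}\le K^x$.

For a pattern $\tau$, let $\mathcal B_\tau$ be the set of elements $\beta$ arising from its fillings. Varying the last chosen entry shows that $\langle\mathcal B_\tau\rangle$ contains a finite-index subgroup of a conjugate of $H$.

Every conjugate $J'$ of $J$ contains some $\mathcal B_\tau$. Indeed, each $y_lJ'y_l^{-1}$ contains some $H_j$, and some index $j$ occurs for $n$ values of $l$. So $S$ is covered by the sets
$$S_\tau=\{s\in S:s\mathcal B_\tau s^{-1}\subseteq J^x\}.$$

For $s,t\in S_\tau$ and $\beta\in\mathcal B_\tau$,
$$(s\beta s^{-1})(t\beta t^{-1})^{-1}=s\cdot\beta(s^{-1}t)\beta^{-1}\cdot t^{-1}\in J^x\cap K^x .$$
This intersection is finite. So $S_\tau$ lies in finitely many cosets of the centralizer $C_S(\mathcal B_\tau)$. By Neumann's lemma, this centralizer has finite index for some $\tau$ with $S_\tau\neq\varnothing$. Take any $s\in S_\tau$. ∎

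### 4.2 The virtually free quotients

For each $i$ we will find a finite-index subgroup $\Gamma_i\le G$ and a normal subgroup $D_i\trianglelefteq\Gamma_i$ such that
$$\Gamma_i/D_i\text{ is virtually free,}\qquad K_i\cap\Gamma_i\text{ is a finite-index subgroup of }D_i.\tag{4.1}$$
Let $I$ be the set of indices $i$ for which $J_i(z)$ contains a nonabelian free group.

**Lemma 11.** *For $i\notin I$, condition (4.1) holds with $D_i=K_i\cap\Gamma_i$ and $\Gamma_i/D_i\cong\mathbb Z$.*

*Proof.* By Lemma 9, choose $x\in J=J_i(z)$ of infinite order. The finitely generated subgroups of $J$ are virtually cyclic, so $J\le\Gamma:=\operatorname{Comm}\langle x\rangle$. By Lemma 8(b), the index $[J:\langle x\rangle]$ is finite. Put $m=[J:\langle x\rangle]!$.

The set $R=\{g:gxg^{-1}\in J\}$ lies in $\Gamma$. By uniform recurrence, finitely many right translates of $R$ cover $G$. So $\Gamma$ has finite index.

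Define a homomorphism $\Delta:\Gamma\to\mathbb Q^\times$ by $\Delta(g)=q/p$ when $gx^pg^{-1}=x^q$ with $p\neq0$. We have $|\Delta|\ge1/m$ on $R$. So $|\Delta|$ is bounded away from zero on $\Gamma$, which forces $|\Delta|=1$.

The finitely generated finite-index subgroup $\Gamma'=\ker\Delta$ therefore centralizes some $x^n$ with $n\neq0$. By Lemma 8(b), the subgroup $\Gamma_i=(K_i\cap\Gamma')\times\langle x^n\rangle$ has finite index. ∎

**Lemma 12.** *For $i\in I$, the group $J_i(z)$ has a subgroup $N_i$ that contains a nonabelian free group and whose normalizer has finite index in $G$.*

*Proof.* Choose a finite-index normal subgroup of $G$ contained in every $\Gamma_j$ with $j\notin I$, and let $T$ be its commutator subgroup. Then $T\trianglelefteq G$, and $T\le K_j$ for all $j\notin I$. For $i\in I$, the group $J_i(z)\cap T$ still contains a nonabelian free group.

We first construct pairwise commuting, finitely generated, nonabelian free groups
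$$H_i\le J_i(z)\cap T\qquad(i\in I).$$
Suppose some have been constructed, and let $S$ be their product. For a new index $i$ we have $S\le K_i$. Apply Lemma 10 to a free subgroup of rank two in $J_i(z)\cap T$, choosing $U$ so that the existing containments $H_j\le J_j(\cdot)$ persist. Conjugation by $s\in S$ preserves these containments too, since $S$ normalizes each $H_j$. Pass to finite-index subgroups and conjugate back to $z$. This completes the inductive step.

Let $Z$ be the orbit closure of $z$, and let $z'=(K'_1,\dots,K'_k)\in Z$. Its entries have finite intersection. So for each $i\in I$ there is a coordinate $\sigma(i)$ such that $K'_{\sigma(i)}$ does not contain the commutator subgroup of any finite-index subgroup of $H_i$. Since $H_i\le T$, we have $\sigma(i)\in I$.

By Lemma 8(c), for $j\ne i$ the group $K'_{\sigma(i)}$ contains a finite-index subgroup of $H_j$. Thus $\sigma$ is a permutation of $I$. It follows that a finite-index subgroup of each $H_j$ lies in all but one entry of $z'$.

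Containing a given finitely generated subgroup is an open condition, and $Z$ is compact. After passing to finite-index subgroups, we may therefore assume the following. Let $\mathcal H$ be the set of all conjugates of the groups $H_i$. Then each $H\in\mathcal H$ lies in all but exactly one entry of each $z'\in Z$. Call the exceptional coordinate $\sigma(H,z')$.

We claim that the relation $\sigma(H,z')=\sigma(H',z')$ does not depend on $z'$. Suppose these two coordinates differ, and take $a\in H$ and $b\in H'$.

Conjugation by $a$ fixes the entry of $z'$ at $\sigma(H',z')$. So $H'$ lies in all the other entries of both $z'$ and $(z')^a$. Hence $aba^{-1}b^{-1}$ lies in those entries of $z'$. By symmetry it lies in the remaining entry as well.

These commutators thus take finitely many values. So each $a\in H$ centralizes a finite-index subgroup of $H'$. If $\sigma(H,z'')=\sigma(H',z'')=j$ for some other $z''\in Z$, then $\langle H,H'\rangle\le J_j(z'')$ would be virtually free. This is impossible, because infinite-order elements of a virtually free group have virtually cyclic centralizers. The claim follows.

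We have obtained a conjugation-invariant equivalence relation on $\mathcal H$ with finitely many classes. Let $N_i$ be the subgroup generated by the class of $H_i$. ∎

**Lemma 13.** *Condition (4.1) holds for $i\in I$.*

*Proof.* Write $N=N_i$, let $\Gamma$ be its normalizer, and put $K=K_i\cap\Gamma$. Define
$$D=\{g\in\Gamma:C_N(g)\text{ has finite index in }N\}\trianglelefteq\Gamma .$$

We first show that $K\le D$. Let $s\in K$. By uniform recurrence, there are $\Gamma$-conjugates $s_1,\dots,s_r$ of $s$ such that the sets $\{n\in N:ns_jn^{-1}\in K\}$ cover $N$. For $n,n'$ in the $j$th set,
$$(ns_jn^{-1})(n's_jn'^{-1})^{-1}\in K\cap N,\tag{4.2}$$
and $K\cap N$ is finite. So that set lies in finitely many cosets of $C_N(s_j)$. By Neumann's lemma some $s_j$ lies in $D$, and hence $s\in D$.

Next we show:

$(*)$ *If $K'\in\mathcal Y$ and $K'\cap\Gamma\le D$, then $K'\cap\Gamma$ has finite index in $D$.*

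Take $x\neq1$ in a nonabelian free subgroup of $N$. No nonzero power of $x$ lies in $D$, and $D\le\operatorname{Comm}\langle x\rangle$. By Lemma 8(b), the $D$-orbit of the base vertex of $K'\backslash G$ meets finitely many $\langle x\rangle$-orbits. It meets each only once: if $K'g=K'g'x^n$ with $g,g'\in D$, then $x^n\in D$. This proves $(*)$.

In particular $[D:K]$ is finite. Let $o$ be the base vertex of $K_i\backslash G$. The sets $ogD$, for $gD\in\Gamma/D$, are pairwise disjoint, and each has $[D:K]$ elements.

Let $B$ be a transversal for the right cosets of $K$ in $D$. Whenever the points $ogb$, $b\in B$, are distinct, we have $ogD=ogB$. Distinctness is an open condition on $K_i^g$, and it holds at $g=1$. By uniform recurrence, it holds within bounded distance of every $g\in\Gamma$. So the sets $ogD$ have uniformly bounded diameter.

Choosing one point from each set gives an injective Lipschitz map $\Gamma/D\to K_i\backslash G$. By Lemma 8(a), $\Gamma/D$ is virtually free. ∎

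### 4.3 Proof of Theorem 2

By (4.1), the intersection $\bigcap_iD_i$ is finite. Choose a finite-index normal subgroup $G_0\trianglelefteq G$ that lies in every $\Gamma_i$ and has free image in every $\Gamma_i/D_i$.

Then $G_0$ maps with finite kernel to a product of $k\le d$ free groups. This kernel is exactly the set of torsion elements of $G_0$, so it is normal in $G$. ∎

### 4.4 Proof of Theorem 3

The "if" direction is standard. The $i$th automaton keeps the current coset of the finite-index subgroup in its state. It rewrites the input in Schreier generators and freely reduces the $i$th coordinate on its stack.

Conversely, suppose $G$ is residually finite or virtually torsion-free. Then some finite-index subgroup meets the finite kernel of Theorem 2 trivially, which gives the embedding.

It remains to treat $d\le2$. If $k\le1$, then $G$ is finite or Lemma 8(a) shows that it is virtually free. So let $k=d=2$, where our base satisfies $K_1\cap K_2=1$. It suffices to arrange that $D_i\le K_i$ in (4.1), for then the kernel above is trivial. Lemma 11 already gives this for $i\notin I$.

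For $i\in I$, keep the notation of Lemma 13. Let $K'$ be any $\Gamma$-conjugate of $K_i$. Then $K'\cap N=1$ and $K'\cap\Gamma\le D$.

By (Y2), the sets $\{n\in N:nPn^{-1}\le K'\}$, for $P\in\mathcal P$, cover $N$. The calculation (4.2) now shows that each set lies in a single coset of $C_N(P\cap\Gamma)$. By Neumann's lemma, $K'$ contains an $N$-conjugate of some $P\in\mathcal P$ for which $P\cap\Gamma$ has only finitely many $N$-conjugates.

By (Y5), one of these conjugates equals $P^*\cap\Gamma$ for some $P^*\in\mathcal Y$. By $(*)$, they all have finite index in $D$.

Thus every $\Gamma$-conjugate of $K$ contains a member of one finite list of finite-index subgroups of $D$. The intersection $D'$ of all $\Gamma$-conjugates of $K$ therefore has finite index in $D$. The group $\Gamma/D'$ is virtually free by Lemma 8(a), and $D'\le K_i$. Replacing $D_i$ by $D'$ completes the proof. ∎
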